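\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\dv}{\operatorname{div}}
\allowdisplaybreaks

\title[LDP and MDP for singular McKean--Vlasov SDEs]{Large and moderate deviation principles for McKean--Vlasov SDEs with jumps and singular vortex interaction}
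\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the small noise limit of planar McKean--Vlasov SDEs driven by L\'evy noise and started from Dirac masses, when the interaction is the Biot--Savart kernel or a more singular generalized SQG kernel. For Lipschitz coefficients the rate function is found by freezing the law at the Dirac mass of the deterministic solution. Here the frozen drift is infinite along that solution. We prove that a full sample path large deviation principle nevertheless holds, for circulations of any size and sign, up to the first collision of the point vortex system. The usual moderate deviation principle is false. It is replaced by one for the distance to the vortex, from which the strain disappears. As an application we find the exact exponential order of the vorticity of interacting viscous vortices in the inviscid limit of the Navier--Stokes equations. We also find the critical Gaussian weight for their convergence to the Lamb--Oseen profile, and show that its exponent is always strictly below the Lamb--Oseen exponent $1/4$.
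\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the large and moderate deviations, as $\e\to0$, of the following McKean--Vlasov stochastic differential equations (MVSDEs) in $\R^2$:
\begin{equation}\label{MV}
\begin{split}
\mathrm dX_j^\e(t)={}&\Big[\sum_{k=1}^n\gamma_k\,K*\mu_k^\e(t)\big(X_j^\e(t)\big)+b\big(t,X_j^\e(t),\mu^\e(t)\big)\Big]\dif t\\
&+\sqrt\e\dif W(t)+\e\int_{\R^2}w\,\widetilde N^{\e^{-1}}(\mathrm dw,\mathrm dt),\qquad X_j^\e(0)=h_j,\quad 1\le j\le n .
\end{split}
\end{equation}
Here $\mu^\e_j(t)$ is the law of $X^\e_j(t)$, $\mu^\e=(\mu_1^\e,\dots,\mu_n^\e)$, the points $h_j$ are distinct, and $\gamma_j\in\R\setminus\{0\}$. The noise consists of a Brownian motion $W$ and a compensated Poisson random measure with intensity $\e^{-1}\nu(\mathrm dw)\dif t$. The drift $b$ is Lipschitz, while
\[
K(x)=\frac{x^\perp}{2\pi|x|^{2+\alpha}},\qquad 0\le\alpha<1 .
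\]
This is the Biot--Savart kernel for $\alpha=0$ and, up to normalization, the generalized surface quasi-geostrophic (SQG) kernel for $\alpha>0$. We call $\alpha=0$, $b=0$, $\nu=0$ the \emph{Navier--Stokes case}. In that case $\omega^\e=\sum_j\gamma_j\mu_j^\e$ solves the vorticity equation with viscosity $\e/2$,
\begin{equation}\label{NS}
\partial_t\omega^\e+(K*\omega^\e)\cdot\nabla\omega^\e=\tfrac\e2\Delta\omega^\e,\qquad \omega^\e(0)=\textstyle\sum_j\gamma_j\delta_{h_j}.
\end{equation}
The vortex model is one of the basic examples of McKean--Vlasov theory. See \cite{MP,FHM,JW} for its particle approximation and \cite{BRZ} for the nonlinear process.

Small noise large deviation principles (LDPs) for MVSDEs go back to Herrmann, Imkeller and Peithmann \cite{HIP} and dos Reis, Salkeld and Tugaut \cite{DST}. A moderate deviation principle (MDP) was obtained by Suo and Yuan \cite{SY}. Our starting point is the work of Liu, Song, Zhai and Zhang \cite{LSZZ}, who treated L\'evy noise and isolated the general rule. If $X^0$ is the solution without noise, the LDP is that of the SDE whose law is frozen at $\delta_{X^0}$, and the MDP is that of the linearization of this SDE along $X^0$. Their coefficients are Lipschitz in the law for the Wasserstein distance. Later work allows H\"older continuous drifts \cite{Hol}. To our knowledge no result of this kind covers an interaction that blows up on the diagonal, as $K$ does. For such a kernel the frozen drift is undefined exactly where the process is concentrated, and the following example shows that the usual path spaces cannot be kept.

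\begin{example}\label{ex}
In the Navier--Stokes case take $n=1$, $h_1=0$ and $\gamma_1=2\pi$, and identify $\R^2$ with $\mathbb C$. The rule suggests the action $\frac12\int|\dot\phi-\ii\phi/|\phi|^2|^2\dif t$ away from the origin. A Cameron--Martin path that leaves the origin at time $s$ satisfies $|\phi(t)|^2\le C(t-s)$, so its action is infinite. On the other hand the spiral $\phi(t)=te^{-\ii/t}$ has infinite length, and its action on $[0,T]$ is $T/2$.
\end{example}

Other asymptotic regimes of the vortex model have been studied. Chen and Ge \cite{CG} consider the empirical measure of many particles. Feng and Zhao \cite{FZ} prove a Euclidean Varadhan formula at fixed viscosity, where the drift leaves no trace in the limit. The results closest to ours concern the inviscid limit of \eqref{NS}. Following Marchioro \cite{Ma}, Gallay \cite{Ga} proved that each vortex, in the self-similar variable $\zeta$, converges to the Lamb--Oseen profile $(4\pi)^{-1}e^{-|\zeta|^2/4}$ in a norm with weight $e^{\beta|\zeta|}$. Nguyen \cite{Ng} recently obtained the weight $e^{\beta|\zeta|^2}$ for some $\beta>0$. These theorems describe the vortex core and bound the tails from above. They do not identify the exponential order of the tails.

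Let $z_1,\dots,z_n$ solve the point vortex system \eqref{PV} without collision on $[0,T]$, and let $u$ be the singular velocity field \eqref{u0} that they generate. Our results are as follows.

\begin{enumerate}
\item Each $X_j^\e$ satisfies a full LDP in path space (Theorem \ref{thLDP}). The rate function is the action of $u$, integrated only over the times at which the path is not on a vortex. There is no smallness or sign condition, and the L\'evy measure need not be symmetric.
\item The rescaled fluctuation $(X_j^\e-z_j)/a(\e)$ satisfies no MDP in path space. Its modulus does, and the rate function involves only the trace of the linearized drift (Theorem \ref{thMDP}). In the Navier--Stokes case this holds in the whole range $\sqrt\e\ll a(\e)\ll1$. In general we prove it for isotropic jumps and $a(\e)\ge\e^\theta$ with $\theta<(1-\alpha)/(4-\alpha)$.
\item The density $\rho_j^\e$ of $X^\e_j$ satisfies $\e\log\rho_j^\e(t,x)\to-V_j(t,x)$ away from the vortices, where $V_j$ is the minimal action (Theorem \ref{thV}). For \eqref{NS} with $n\ge2$ this gives the exponential order of the vorticity. Moreover, the $j$th vortex converges to the Lamb--Oseen profile in $L^1(e^{\beta|\zeta|^2}\mathrm d\zeta)$ when
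\[
\beta<\beta_j(t):=\inf_{x\ne z_j(t)}\frac{t\,V_j(t,x)}{2|x-z_j(t)|^2},
\]
and the error grows exponentially in $1/\e$ when $\beta>\beta_j(t)$. One always has $0<\beta_j(t)<1/4$ (Theorem \ref{thW}).
\end{enumerate}
Unlike \cite{LSZZ}, we work with additive noise.

The main difficulty is the lower bound. The drift in a vortex core is unbounded as $\e\to0$, and Example \ref{ex} shows that cancelling it by Girsanov's theorem is too expensive. With jumps, or with $\alpha>0$, we also have no description of the core. We use only that the singular drift is divergence free. A symmetrization inequality, adapted from Gallagher, Gallay and Lions \cite{GGL}, shows that no such drift can hinder the escape from a small disc. It says nothing about the direction of escape, so the process must then be steered from an arbitrary point of a circle. For this we use the homogeneity of $K$ to speed up each departure of a path from a vortex, which frees some time in which the angle can be corrected at a negligible cost. Outside the cores we control the drift by moment estimates in the manner of \cite{Ma} and of Iftimie, Sideris and Gamblin \cite{ISG}. The MDP rests on averaging over the fast rotation, an idea familiar from \cite[Chapter 8]{FW}. Gallay's theorem is used only for the full range of the MDP and for Theorem \ref{thW}.

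Section 2 fixes the notation and assumptions. Section 3 constructs solutions and proves the a priori estimates. Section 4 contains the LDP and the MDP, and Section 5 the applications.

\section{Framework}

We identify $\R^2$ with $\mathbb C$, so that $x^\perp=\ii x$. The Lebesgue measure of a set $A$ is $|A|$. The space $\D=D([0,T],\R^2)$ carries the Skorokhod topology, and $\|\cdot\|$ is the supremum norm on $[0,T]$. Recall that convergence in $\D$ to a continuous path is uniform convergence. We write $\mathcal P_2$ for the probability measures on $\R^2$ with finite second moment, with the quadratic Wasserstein distance. Constants $C$ may change from line to line and do not depend on $\e$.

A rate function is a $[0,\infty]$-valued function with compact level sets. A family $\{Y^\e\}$ satisfies an LDP with speed $\hbar(\e)\to0$ and rate function $I$ if
\[
\limsup_{\e\to0}\hbar(\e)\log P(Y^\e\in\mathcal C)\le-\inf_{\mathcal C}I,\qquad
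\liminf_{\e\to0}\hbar(\e)\log P(Y^\e\in\mathcal O)\ge-\inf_{\mathcal O}I
\]
for all closed $\mathcal C$ and open $\mathcal O$.

The following assumptions are in force throughout.
\begin{itemize}
\item[(A1)] $\int|w|^2e^{c|w|}\nu(\mathrm dw)<\infty$ for every $c>0$.
\item[(A2)] $b:[0,T]\times\R^2\times\mathcal P_2^n\to\R^2$ is bounded and continuous, and it is Lipschitz in $(x,\mu)$ uniformly in $t$.
\item[(A3)] The point vortex system
\begin{equation}\label{PV}
\dot z_j=\sum_{k\ne j}\gamma_kK(z_j-z_k)+b(t,z_j,\delta_z),\qquad z_j(0)=h_j,
\end{equation}
where $\delta_z=(\delta_{z_1},\dots,\delta_{z_n})$, has a solution without collision on $[0,T]$.
\end{itemize}
Fix $r_0\in(0,1/10]$ such that $|z_j-z_k|\ge10r_0$ on $[0,T]$ for $j\ne k$. Put $d(t,x)=\min_k|x-z_k(t)|$. The frozen drift is
\begin{equation}\label{u0}
u(t,x)=\sum_k\gamma_kK(x-z_k(t))+b(t,x,\delta_{z(t)}),\qquad d(t,x)>0 .
\end{equation}
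Near the $k$th vortex it has the form
\begin{equation}\label{local}
u(t,z_k(t)+y)=\dot z_k(t)+\gamma_kK(y)+F_k(t,y),\qquad 0<|y|\le r_0,
\end{equation}
where $F_k$ is continuous, Lipschitz in $y$, and $F_k(t,0)=0$.

We write the noise, defined for all $t\ge0$, as
\[
Z^\e=\sqrt\e\,W+J^\e,\qquad J^\e(t)=\e\int_0^t\!\!\int w\,\widetilde N^{\e^{-1}}(\mathrm dw,\mathrm ds).
\]
Its Hamiltonian and Lagrangian are
\[
H(p)=\tfrac12|p|^2+\int(e^{p\cdot w}-1-p\cdot w)\,\nu(\mathrm dw),\qquad L(v)=\sup_p\{p\cdot v-H(p)\}.
\]
The function $L$ is convex and superlinear, and $0\le L(v)\le|v|^2/2$. In particular it is continuous. If $\nu=0$ then $L(v)=|v|^2/2$.

\begin{lemma}\label{lemL}
For each $R$ there is $C_R$ such that $L(\lambda v+v')\le C_R(1+L(v))$ whenever $0\le\lambda\le R$ and $|v'|\le R$.
\end{lemma}

\begin{proof}
Let $M=\int|w|^2\nu(\mathrm dw)$ and $c=1/(1+M)$. Write $H=\frac12|p|^2+H_++H_-$, splitting the integral according to the sign of $p\cdot w$. The function $f(s)=e^s-1-s$ satisfies $sf'(s)\ge2f(s)$ for $s\ge0$. For $s<0$ it satisfies $sf'(s)\ge f(s)$ and $f(s)\le s^2/2$. Hence $H_-\le M|p|^2/2$ and
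\[
p\cdot\nabla H\ge|p|^2+2H_++H_-\ge(1+c)H .
\]
For $s\ge1$ this gives $H(sp)\ge s^{1+c}H(p)$, and so $L(s^cv)\le s^{1+c}L(v)$. Conclude by convexity, using $L(\lambda v+v')\le\frac12L(2\lambda v)+\frac12L(2v')$.
\end{proof}

We use the classical sample path results for L\'evy processes, see de Acosta \cite{dA} and Mogulskii \cite{Mo}. They follow from the G\"artner--Ellis theorem for the increments and from Doob's inequality for the exponential martingales. Both rate functions below are infinite unless $\xi$ is absolutely continuous with $\xi(0)=0$.

\begin{lemma}\label{lemZ}
{\rm(a)} $Z^\e$ satisfies an LDP in $\D$ with speed $\e$ and rate function $\Lambda(\xi)=\int_0^TL(\dot\xi)\dif t$.

{\rm(b)} Let $\nu$ be invariant under rotations, $a(\e)\to0$ and $\e/a^2(\e)\to0$. Then $Z^\e/a(\e)$ satisfies an LDP in $\D$ with speed $\e/a^2(\e)$ and rate function $\frac1{2\sigma^2}\int_0^T|\dot\xi|^2\dif t$, where $\sigma^2=1+\frac12\int|w|^2\nu(\mathrm dw)$.
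\end{lemma}

Finally, for $f\ge0$ and $0\le s<2$, splitting the integral at the best radius gives
\begin{equation}\label{interp}
\sup_x\int|x-y|^{-s}f(y)\dif y\le C\|f\|_{L^1}^{1-s/2}\|f\|_{L^\infty}^{s/2}.
\end{equation}
We set
\[
q=\frac{1+\alpha}2\in\Big[\frac12,1\Big),\qquad \kappa=\frac{1-\alpha}{4-\alpha}\in\Big(0,\frac1{4+\alpha}\Big].
\]

\section{McKean--Vlasov SDEs}

\begin{definition}
A solution of \eqref{MV} consists of a filtered probability space carrying the noise, and adapted c\`adl\`ag processes $X_1^\e,\dots,X_n^\e$ with two properties.
\begin{itemize}
\item[(a)] For $t>0$ the laws $\mu_j^\e(t)\in\mathcal P_2$ have densities $\rho_j^\e(t)$, bounded uniformly on $[s,T]$ for each $s>0$.
\item[(b)] With $u^\e(t,x)=\sum_k\gamma_kK*\rho_k^\e(t)(x)+b(t,x,\mu^\e(t))$, almost surely
\[
X_j^\e(t)=h_j+\int_0^tu^\e(s,X_j^\e(s))\dif s+Z^\e(t),\qquad t\in[0,T],
\]
the integral being absolutely convergent.
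\end{itemize}
\end{definition}

Our theorems hold for every family of solutions, so uniqueness is not needed. The first lemma is a version with jumps of the comparison principle in \cite[Section 4]{GGL}, and we follow the proof given there.

\begin{lemma}\label{lemsym}
Let $B$ be a bounded Borel vector field on $[s,t]\times\R^2$ with $\dv B\ge-\lambda$ in distributions, where $\lambda\ge0$. If $\mathrm dX=B(\cdot,X)\dif t+\mathrm dZ^\e$ on $[s,t]$, with any initial law, then for every Borel set $A$
\[
P(X(t)\notin A)\ge\exp\Big(-\frac{e^{\lambda(t-s)}|A|}{2\pi\e(t-s)}\Big).
\]
\end{lemma}

\begin{proof}
Let $g_v$ be the centred Gaussian density with covariance $v\,\mathrm{Id}$, and $A^*$ the centred disc of area $|A|$. For a probability measure $\mu$, write $\mu\prec v$ if
\[
\mu(A)\le\int_{A^*}g_v=1-e^{-|A|/(2\pi v)}\quad\text{for all }A.
\]
This relation is preserved by convolution with a probability measure. It is also preserved by weak limits, since it suffices to test open sets. Clearly $g_v\prec v$.

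If $\mu\prec v$, then $\mu$ has a density $\rho$, and its symmetric decreasing rearrangement $\rho^*$ gives no more mass than $g_v$ to any centred disc. The function $1_{A^*}*g_{v'}$ is radially decreasing, so Riesz's rearrangement inequality \cite[Theorem 3.7]{LL} yields
\[
\int_A\rho*g_{v'}\le\int\rho^*\,(1_{A^*}*g_{v'})\le\int g_v\,(1_{A^*}*g_{v'})=\int_{A^*}g_{v+v'} .
\]
Thus $\mu*g_{v'}\prec v+v'$.

Suppose first that $B$ is smooth in $x$ with bounded derivatives. Its flow over a time $\delta$ has Jacobian at least $e^{-\lambda\delta}$, and so turns $\prec v$ into $\prec e^{-\lambda\delta}v$. On a grid of mesh $\delta$, alternate this flow with the addition of the increment of $Z^\e$. By the properties above, the final law is $\prec e^{-\lambda(t-s)}\e(t-s)$. The scheme converges to $X(t)$ as $\delta\to0$, which proves the claim. For general $B$, mollify in $x$. The mollified drifts converge boundedly almost everywhere, so their Girsanov densities converge in $L^1$ and the laws converge.
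\end{proof}

For a solution, $u^\e$ is bounded on $[s,T]\times\R^2$ when $s>0$, by \eqref{interp}. Also $\dv u^\e=\dv b\ge-\lambda$, where $\lambda$ is twice the Lipschitz constant of $b$. Letting $s\downarrow0$ in Lemma \ref{lemsym} gives
\begin{equation}\label{escape}
P(X_j^\e(t)\notin A)\ge\exp\Big(-\frac{e^{\lambda T}|A|}{2\pi\e t}\Big).
\end{equation}
Taking small sets $A$ and then using \eqref{interp}, we obtain for $\e\le1$
\begin{equation}\label{Linfty}
\|\rho_j^\e(t)\|_{L^\infty}\le\frac C{\e t},\qquad \big\||K|*\rho_j^\e(t)\big\|_{L^\infty}+\|u^\e(t)\|_{L^\infty}\le C(\e t)^{-q}.
\end{equation}

\begin{proposition}
Equation \eqref{MV} has a solution for every $\e\in(0,1]$.
\end{proposition}

\begin{proof}
Multiply $K$ by a smooth radial cutoff that vanishes near $0$ and equals $1$ for $|x|\ge1/l$. The resulting kernel $K_l$ is bounded, Lipschitz and divergence free. The corresponding equation has a strong solution $X^l$ by Picard iteration, and \eqref{Linfty} holds uniformly in $l$. The drift parts $D_j^l=X_j^l-h_j-Z^\e$ satisfy $|\dot D_j^l|\le C(\e t)^{-q}$, so $(D^l,W,J^\e)$ is tight.

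Pass to a subsequence that converges almost surely on a Skorokhod space. In the limit, the increments of the noise remain independent of the past of all three processes. For $t>0$ the laws of $X_j^l(t)$ converge in $\mathcal P_2$, and the limits obey the density bound in \eqref{Linfty}. Because of this bound, $K_l*\rho_j^l(t)$ converges locally uniformly to the continuous function $K*\rho_j(t)$. Dominated convergence in time gives the equation.
\end{proof}

We next show that the laws concentrate. Put $m_j(t)=\E X_j^\e(t)$ and $Y_j=X_j^\e-m_j$.

\begin{proposition}\label{propconc}
For every $p\ge1$ there is $C$ such that, for small $\e$, all $j$ and all $t\in(0,T]$,
\[
\E|X_j^\e(t)-z_j(t)|^2\le C\e,\qquad |\dot m_j(t)-\dot z_j(t)|\le C\sqrt\e\,t^{-q},\qquad \E\big(|Y_j(t)|\wedge1\big)^p\le C\e^{\kappa p}.
\]
Here $\dot m_j(t)=\E u^\e(t,X_j^\e(t))$.
\end{proposition}

\begin{proof}
We may assume that $p$ is an even integer with $\kappa p(1-q)\ge4$. Choose a radial, radially nondecreasing, $1$-Lipschitz function $g$, smooth off the origin, which equals $|y|$ for $|y|\le r_0$ and is constant for $|y|\ge2r_0$. Put $f=g^p$, so that $|\nabla f|\le Cg^{p-1}$ and $|\nabla^2f|\le Cg^{p-2}$. The functions
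\[
\Phi_2(t)=\sum_j\E|X_j^\e(t)-z_j(t)|^2,\qquad \Phi_p(t)=\sum_j\E f(Y_j(t))
\]
are continuous and vanish at $0$. We work on the largest interval $[0,T_\e]\subset[0,T]$ on which $\Phi_2\le r_0^2$ and $\Phi_p\le\e^{\kappa p/2}$. There
\begin{equation}\label{boot}
|m_j-z_j|\le r_0,\qquad P(|X_j^\e-z_j|>2r_0)\le C\e^{\kappa p/2}.
\end{equation}

\textbf{Step 1: the second moment.} Write $K=K'+K''$, where $K'$ is bounded and Lipschitz, $K''$ is supported in $\{|x|\le r_0\}$, and $|K''|\le|K|$. Then
\begin{equation}\label{split}
u^\e=\gamma_jK*\rho_j^\e+v_j+e_j,\quad v_j=\sum_{k\ne j}\gamma_kK'*\rho^\e_k+b(\cdot,\cdot,\mu^\e),\quad e_j=\sum_{k\ne j}\gamma_kK''*\rho^\e_k .
\end{equation}
Replacing $\mu^\e$ by $\delta_z$ changes $v_j$ by at most $C\Phi_2^{1/2}$. Hence
\begin{equation}\label{vj}
|v_j(t,x)-\dot z_j|\le C\big(|x-z_j|+\Phi_2^{1/2}\big).
\end{equation}
If $|x-z_j|\le3r_0$, only the part of $\rho_k^\e$ at distance greater than $2r_0$ from $z_k$ contributes to $e_j(t,x)$. By \eqref{interp}, \eqref{Linfty} and \eqref{boot}, its contribution is at most $C(\e t)^{-q}\e^{\kappa p(1-q)/2}$. For all other $x$ we have $|e_j|\le C(\e t)^{-q}$, and \eqref{boot} bounds the probability that $X_j^\e$ lies there. By the choice of $p$,
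\begin{equation}\label{ej}
\sup_{|x-z_j|\le3r_0}|e_j(t,x)|+\big(\E|e_j(t,X_j^\e)|^2\big)^{1/2}\le C\e t^{-q}.
\end{equation}

Let $Y=Y_j(t)$ and let $Y'$ be an independent copy. Since $K$ is odd and $x\cdot K(x)=0$,
\begin{equation}\label{cancel}
\E K(Y-Y')=0,\qquad \E[Y\cdot K(Y-Y')]=0 .
\end{equation}
Both expectations converge absolutely by \eqref{Linfty}. So the first term of \eqref{split} does not contribute to $\dot m_j$ or to $\dot\Phi_2$. It\^o's formula gives $\dot\Phi_2\le C\Phi_2+C\e t^{-q}$. Therefore $\Phi_2\le C\e$, and $|\dot m_j-\dot z_j|\le C\sqrt\e\,t^{-q}$.

\textbf{Step 2: the self-interaction.} Fix $y\ne0$. Since $\E Y'=0$ and $\E|Y'|^2\le C\e$,
\[
P(|Y'|>|y|/2)\le C\e|y|^{-2},\qquad \big|\E[Y';|Y'|\le|y|/2]\big|\le C\e|y|^{-1}.
\]
A Taylor expansion of $K$ at $y$, with second order remainder, now gives
\begin{equation}\label{taylor}
\big|\E[K(y-Y');|Y'|\le|y|/2]-K(y)\big|\le C\e|y|^{-3-\alpha}.
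\end{equation}
Also $\E[|K(y-Y')|;|Y'|\ge2|y|]\le C\e|y|^{-3-\alpha}$. Consider $S=\E[\nabla f(Y)\cdot K(Y-Y')]$. Because $\nabla f(y)\cdot K(y)=0$, the two regions just considered contribute at most $C\e\,\E g(Y)^{p-4-\alpha}$ to $|S|$.

The remaining region $\Gamma=\{|Y|/2<|Y'|<2|Y|\}$ is symmetric in $Y$ and $Y'$. Its contribution is
\[
\tfrac12\,\E\big[(\nabla f(Y)-\nabla f(Y'))\cdot K(Y-Y');\Gamma\big],
\]
which has modulus at most $C\E[g(Y)^{p-2}|Y-Y'|^{-\alpha};\Gamma]$. By \eqref{interp},
\[
\E\big[|y-Y'|^{-\alpha};|Y'|>|y|/2\big]\le C(\e t)^{-\alpha/2}(\e|y|^{-2})^{1-\alpha/2}.
\]
Altogether,
\[
|S|\le C\e\,\E g(Y)^{p-4-\alpha}+C\e^{1-\alpha}t^{-\alpha/2}\,\E g(Y)^{p-4+\alpha}.
\]

\textbf{Step 3: the high moment.} For $y$ in the support of $\nabla f$, \eqref{vj}, \eqref{ej} and Step 1 give
\[
|(v_j+e_j)(t,m_j+y)-\dot m_j|\le Cg(y)+C\sqrt\e\,t^{-q}.
\]
The generator of $Z^\e$, applied to $f$, is bounded in modulus by
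\[
C\e g^{p-2}+C\e\int|w|^2(g+\e|w|)^{p-2}\nu(\mathrm dw)\le C\e g^{p-2}+C\e^{p-1}.
\]
Writing $g=g(Y)$, It\^o's formula therefore yields
\[
\frac{\mathrm d}{\mathrm dt}\E f(Y_j)\le Ct^{-q}\,\E\big[g^p+\sqrt\e g^{p-1}+\e g^{p-2}+\e g^{p-4-\alpha}+\e^{1-\alpha}g^{p-4+\alpha}+\e^{p-1}\big].
\]
By the definition of $\kappa$, each term in the bracket is at most $\e^{\kappa s}g^{p-s}$ for some $s\in[0,p]$, hence at most $g^p+\e^{\kappa p}$. Gronwall's lemma gives $\Phi_p\le C\e^{\kappa p}$. For small $\e$ both inequalities defining $T_\e$ are thus strict on $[0,T_\e]$, so $T_\e=T$.
\end{proof}

\begin{corollary}\label{corfield}
Let $r>0$ and $0<\theta<\kappa$. For small $\e$ and all $t\in(0,T]$,
\begin{equation}\label{far}
\sup_{x:\,d(t,x)\ge r}|u^\e(t,x)-u(t,x)|\le C_r\sqrt\e\,t^{-q},
\end{equation}
and, for $\e^\theta\le|y|\le r_0/2$,
\begin{equation}\label{near}
|u^\e(t,m_j+y)-\dot m_j-\gamma_jK(y)-F_j(t,y)|\le C\e|y|^{-3-\alpha}+C\sqrt\e\,t^{-q}.
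\end{equation}
\end{corollary}

\begin{proof}
For $|y|\ge\e^\theta$ we have $P(|Y_j|>|y|/2)\le C\e^{(\kappa-\theta)p}$, with $p$ as large as we wish. Together with \eqref{interp} and \eqref{taylor}, this gives
\[
|K*\rho_j^\e(t)(m_j+y)-K(y)|\le C\e|y|^{-3-\alpha}+C\e t^{-q}.
\]
Since $|m_j-z_j|+\Phi_2^{1/2}\le C\sqrt\e$, summing over the vortices proves \eqref{far}. The same sum and the bound on $\dot m_j-\dot z_j$ prove \eqref{near}.
\end{proof}

\begin{remark}
The direction of $K$ matters, and not only its size. For the repulsive Coulomb kernel $x/(2\pi|x|^2)$, with $n=1$, $\gamma_1=1$ and $b=0$, the second expectation in \eqref{cancel} equals $1/(4\pi)$. The variance is then $t/(2\pi)+O(\e)$, and the law does not converge to a Dirac mass.
\end{remark}

We close the section with the facts that we quote for the Navier--Stokes case. It\^o's formula and \eqref{Linfty} show that $\rho_j^\e$ is a mild solution of $\partial_t\rho+u^\e\cdot\nabla\rho=\frac\e2\Delta\rho$ in $C((0,T],L^1\cap L^\infty)$. By the uniqueness theorem of \cite{GG}, $\omega^\e=\sum_j\gamma_j\rho_j^\e$ is therefore the solution of \eqref{NS} studied in \cite{Ga}, and this sum is its decomposition in \cite[Lemma 2.2]{Ga}. Let
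\[
G(\zeta)=\frac1{4\pi}e^{-|\zeta|^2/4},\qquad K_t^\e(x)=K(x)\big(1-e^{-|x|^2/(2\e t)}\big),\quad K^\e_t(0)=0 .
\]
Thus $K_t^\e$ is the convolution of $K$ with the law of $\sqrt\e\,W(t)$.

\begin{theorem}[Gallay {\cite[Lemma 2.3 and Theorem 2.4]{Ga}}]\label{thGa}
In the Navier--Stokes case let $\dot z_j^\e=\sum_k\gamma_kK_t^\e(z_j^\e-z_k^\e)$, $z_j^\e(0)=h_j$. There are $c,C>0$ such that, for small $\e$ and all $t\in(0,T]$, we have $|z_j^\e(t)-z_j(t)|\le Ce^{-c/\e}$ and
\[
\int\Big|\frac{\e t}2\,\rho_j^\e\big(t,z_j^\e(t)+\sqrt{\e t/2}\,\zeta\big)-G(\zeta)\Big|^2e^{c|\zeta|}\dif\zeta\le C(\e t)^2 .
\]
\end{theorem}

For $n=1$ the left side vanishes \cite{GGL}.

\section{Large and moderate deviation principles}

Both principles will be deduced from the following pathwise criterion. By a \emph{sequence of outcomes} we mean a sequence $\e_l\to0$ together with one sample point for each $\e_l$. Null sets on which the equations fail are discarded.

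\begin{lemma}\label{crit}
Let $\Xi^\e$ be L\'evy processes with respect to the given filtrations. Suppose that they satisfy an LDP in $\D$ with speed $\hbar$ and a rate function $\Lambda_0$ that is finite only on continuous paths. Let $\mathcal E_\e$ be events and $0\le c<\infty$.
\begin{itemize}
\item[(a)] Suppose that there is no sequence of outcomes in $\mathcal E_\e$ along which $\Xi^\e\to\xi$ uniformly with $\Lambda_0(\xi)\le c$. Then $\limsup\hbar\log P(\mathcal E_\e)\le-c$.
\item[(b)] Let $U^\e$ be adapted and c\`adl\`ag, with $U^\e(0)=0$ and the same jumps as $\Xi^\e$. Fix $r>0$, $\delta\in(0,T)$, and put $\tau=\inf\{t:|U^\e(t)|\ge r\}$. Suppose that for each $(s,y)$ in $\Sigma=[0,\delta]\times\{|y|=r\}$ there is $\xi$ with $\Lambda_0(\xi)\le c$ and the following property: every sequence of outcomes along which
\[
\tau\le\delta,\qquad(\tau,U^\e(\tau))\to(s,y),\qquad\|\Xi^\e(\tau+\cdot)-\Xi^\e(\tau)-\xi\|\to0
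\]
lies eventually in $\mathcal E_\e$. Then
\[
\liminf\hbar\log P(\mathcal E_\e)\ge\liminf\hbar\log P(\tau\le\delta)-c .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The set $\{\Lambda_0\le c\}$ is compact. So there is $\eta>0$ such that, for small $\e$, the Skorokhod distance from $\Xi^\e$ to this set is at least $\eta$ on $\mathcal E_\e$. Apply the upper bound for $\Xi^\e$.

(b) By contradiction, each $(s,y)\in\Sigma$ admits $\eta>0$ such that $\mathcal E_\e$ occurs as soon as $\tau\le\delta$ and the three numbers $\e$, $|(\tau,U^\e(\tau))-(s,y)|$ and $\|\Xi^\e(\tau+\cdot)-\Xi^\e(\tau)-\xi\|$ are less than $\eta$. Finitely many of the corresponding open balls cover $\Sigma$, and hence an $\eta'$-neighbourhood of $\Sigma$. If $\tau\le\delta$, then $(\tau,U^\e(\tau))$ lies in one of these balls, unless $\Xi^\e$ has a jump of size at least $\eta'$ on $[0,T]$. By (a), $\hbar\log P$ of this last event tends to $-\infty$. The process $\Xi^\e(\tau+\cdot)-\Xi^\e(\tau)$ is independent of the past at $\tau$ and has the law of $\Xi^\e$. It remains to apply the lower bound for $\Xi^\e$ at the finitely many paths $\xi$.
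\end{proof}

\subsection{Large deviation principle}

For a continuous path $\phi$ let $O_\phi=\{t\in[0,T]:d(t,\phi(t))>0\}$. If $\phi(0)=h_j$ and $\phi$ is locally absolutely continuous on $O_\phi$, define
\begin{equation}\label{rate}
I_j(\phi)=\int_{O_\phi}L\big(\dot\phi(t)-u(t,\phi(t))\big)\dif t .
\end{equation}
For all other $\phi\in\D$ put $I_j(\phi)=\infty$. We call $\dot\phi-u(\cdot,\phi)$ the \emph{control} of $\phi$.

\begin{theorem}\label{thLDP}
Assume {\rm(A1)--(A3)}. For every family of solutions of \eqref{MV} and every $j$, the processes $X_j^\e$ satisfy an LDP in $\D$ with speed $\e$ and rate function $I_j$.
\end{theorem}

\begin{proof}
Call the components of $[0,T]\setminus O_\phi$ the \emph{rests} of $\phi$. Call $\phi$ \emph{simple} if $I_j(\phi)<\infty$ and $\phi$ has finitely many rests, each of which has positive length or equals $\{T\}$. The theorem follows from three claims.
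\begin{itemize}
\item[\textbf{(LDP1)}] $I_j$ has compact level sets and the upper bound holds.
\item[\textbf{(LDP2)}] If $\phi$ is simple, then $\liminf\e\log P(\|X_j^\e-\phi\|<\eta)\ge-I_j(\phi)$ for all $\eta>0$.
\item[\textbf{(LDP3)}] If $I_j(\phi)<\infty$, there are simple paths $\phi_l$ with $\|\phi_l-\phi\|\to0$ and $\limsup I_j(\phi_l)\le I_j(\phi)$.
\end{itemize}
They are proved in Propositions \ref{p1}, \ref{p2} and \ref{p3}.
\end{proof}

The following deterministic lemma uses no information about the drift inside the cores. We write $u^0=u$.

\begin{lemma}\label{lemcomp}
Let $\e_l\ge0$, $\e_l\to0$, $s_l\to s$, and let $x_l,\xi_l\in\D$ be constant on $[0,s_l]$. Suppose that
\[
x_l(t')-x_l(t)=\int_t^{t'}u^{\e_l}(v,x_l(v))\dif v+\xi_l(t')-\xi_l(t)
\]
for every $[t,t']\subset[s_l,T]$ on which $d(\cdot,x_l)$ is bounded away from zero. Suppose also that $x_l(s_l)\to x$ and $\|\xi_l-\xi\|\to0$ with $\Lambda(\xi)<\infty$. Then a subsequence of $x_l$ converges uniformly to a continuous path $\phi$ with $\phi(s)=x$. On $O_\phi\cap[s,T]$ this path is locally absolutely continuous and has control $\dot\xi$.
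\end{lemma}

\begin{proof}
Fix $r\le r_0$. By \eqref{far} there is $\delta>0$ such that, for large $l$ and $t\le t'\le t+\delta$,
\begin{equation}\label{osc}
\int_t^{t'}\sup_{d(v,y)\ge r}|u^{\e_l}(v,y)|\dif v+|\xi_l(t')-\xi_l(t)|+\max_k|z_k(t')-z_k(t)|\le\frac r2 .
\end{equation}
We use the lemma only when $x_l-\xi_l$ is continuous, and we include this among its hypotheses. The jumps of $x_l$ then have size at most $r/2$.

Consider a time interval of length $\delta$. If $d(\cdot,x_l)\ge r$ on it, the oscillation of $x_l$ there is at most $r/2$. Otherwise $|x_l-z_k|<r$ at some time of the interval, for some $k$. We claim that then $|x_l-z_k|\le4r$ on the whole interval. If not, there is a subinterval on which $|x_l-z_k|$ stays in $[r,5r]$ and changes by at least $r$. On that subinterval $d(\cdot,x_l)\ge r$, which contradicts \eqref{osc}. In both cases the oscillation of $x_l$ is at most $9r$.

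Since $r$ is arbitrary, the Arzel\`a--Ascoli argument gives a subsequence that converges uniformly to a continuous path $\phi$. On compact subintervals of $O_\phi\cap(s,T]$ we pass to the limit in the equation by \eqref{far}.
\end{proof}

\begin{proposition}\label{p1}
Claim {\rm(LDP1)} holds.
\end{proposition}

\begin{proof}
Let $I_j(\phi_l)\le c$. Let $\xi_l$ be the primitive of the control of $\phi_l$, extended by zero off $O_{\phi_l}$. The control is integrable because $L$ is superlinear, and $\Lambda(\xi_l)=I_j(\phi_l)$. Along a subsequence $\xi_l\to\xi$ with $\Lambda(\xi)\le c$. By Lemma \ref{lemcomp} with $\e_l=s_l=0$, a further subsequence of $\phi_l$ converges to a path $\phi$ with $I_j(\phi)\le\Lambda(\xi)\le c$. So the level sets are compact.

Let $\mathcal C$ be closed and $0\le c<\inf_{\mathcal C}I_j$. Suppose that $Z^\e\to\xi$ with $\Lambda(\xi)\le c$ along a sequence of outcomes in $\{X_j^\e\in\mathcal C\}$. Then Lemma \ref{lemcomp} produces $\phi\in\mathcal C$ with $I_j(\phi)\le c$, which is impossible. Lemma \ref{crit}(a) gives the upper bound.
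\end{proof}

\begin{proposition}\label{p2}
Claim {\rm(LDP2)} holds.
\end{proposition}

\begin{proof}
Let $2\delta$ be the smallest positive length of a rest of $\phi$. In particular $\phi=z_j$ on $[0,2\delta]$. Take $r<r_0$, and enlarge each rest to the closure of the component of $\{t:d(t,\phi(t))<r\}$ that contains it. For small $r$ the enlarged intervals are disjoint. On each of them $\phi$ stays within $r$ of a single vortex $z_k$, and the distance equals $r$ at every endpoint other than $0$ and $T$.

Fix $s\in[0,\delta]$ and $|y|=r$. We define a path $\psi$ on $[s,T]$. Off the enlarged intervals, put $\psi=\phi$. On an enlarged interval $[t_1,t_2]$ other than the first, put
\[
\psi(t)=z_k(t)+y_1\exp\Big(\ii\Big(\frac{\gamma_k}{2\pi r^{2+\alpha}}+\vartheta\Big)(t-t_1)\Big),\qquad y_1=\phi(t_1)-z_k(t_1).
\]
On the first interval use the same formula with $t_1=s$ and $y_1=y$. If $t_2=T$, take $\vartheta=0$. Otherwise $t_2-t_1\ge\delta$, and we choose $|\vartheta|\le\pi/\delta$ so that $\psi(t_2)=\phi(t_2)$.

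By \eqref{local}, the control of $\psi$ on these intervals is $\ii\vartheta(\psi-z_k)-F_k(t,\psi-z_k)=O(r)$. Thus $\psi$ is absolutely continuous, avoids the vortices, stays within $2r$ of $\phi$, and has action at most $I_j(\phi)+Cr^2$. Here $C$ depends on $\delta$, but not on $r$, $s$ or $y$.

Apply Lemma \ref{crit}(b) with $\Xi^\e=Z^\e$, $U^\e=X_j^\e-z_j$ and $\mathcal E_\e=\{\|X_j^\e-\phi\|<3r\}$. We take for $\dot\xi(t)$ the control of $\psi$ at time $s+t$, and zero for $t>T-s$. Consider a sequence of outcomes as in that lemma. Before $\tau$ we have $|X_j^\e-\phi|<r$. After $\tau$, apply Lemma \ref{lemcomp} to $X_j^\e(\cdot\vee\tau)$ and $Z^\e(\cdot\vee\tau)-Z^\e(\tau)$. Every limit path starts from $\psi(s)$ and has the control of $\psi$ while it avoids the vortices. Since $u$ is locally Lipschitz there, the limit is $\psi$. So the sequence lies eventually in $\mathcal E_\e$.

Finally, \eqref{escape} gives
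\[
P(\tau\le\delta)\ge P(|X_j^\e(\delta)-z_j(\delta)|\ge r)\ge\exp\Big(-\frac{e^{\lambda T}r^2}{2\e\delta}\Big).
\]
Therefore $\liminf\e\log P(\|X_j^\e-\phi\|<3r)\ge-I_j(\phi)-Cr^2$. Let $r\to0$.
\end{proof}

\begin{proposition}\label{p3}
Claim {\rm(LDP3)} holds.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Call the components of $O_\phi$ excursions, and let $r<r_0$. By uniform continuity, $d(\cdot,\phi)$ reaches $r$ on only finitely many of them. On each of the closed intervals that remain when these are removed, $\phi$ stays within $r$ of one vortex. Replace $\phi$ there by the trajectory of that vortex. The new path is continuous and within $r$ of $\phi$, and its action is not larger. So we may assume that $\phi$ has finitely many excursions.

\textbf{Step 2.} It remains to insert a rest of positive length before each excursion. Consider an excursion that starts at time $s$ from $z_k(s)$. Choose $s_1<s_2$ in it such that $y=\phi-z_k$ satisfies $0<|y|\le r_0/2$ on $(s,s_2]$. If $c$ is the control of $\phi$, then $\dot y=\gamma_kK(y)+F_k(t,y)+c$ there. For $\lambda<1$ close to $1$, let
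\[
s_\lambda=s_1-\lambda^{2+\alpha}(s_1-s)>s,\qquad \hat t=s_1-\lambda^{-2-\alpha}(s_1-t),
\]
so that $t\mapsto\hat t$ maps $[s_\lambda,s_1]$ onto $[s,s_1]$. On $[s,s_2]$ replace $\phi$ by $z_k+y_\lambda$, where
\[
y_\lambda(t)=\begin{cases}0,&s\le t\le s_\lambda,\\ \lambda\,y(\hat t\,),&s_\lambda\le t\le s_1,\\ y(t)-(1-\lambda)\dfrac{s_2-t}{s_2-s_1}\,y(s_1),&s_1\le t\le s_2 .\end{cases}
\]
The new path is continuous and tends to $\phi$ uniformly as $\lambda\uparrow1$. Since $K(\lambda y)=\lambda^{-1-\alpha}K(y)$, the singular terms cancel exactly on $(s_\lambda,s_1)$, and the new control there is
\[
\lambda^{-1-\alpha}\big[c(\hat t\,)+F_k(\hat t,y(\hat t\,))\big]-F_k(t,\lambda y(\hat t\,)).
\]
As a function of $\hat t$ it converges pointwise to $c$. On $[s_1,s_2]$ the path stays away from the vortices, and the new control differs from $c$ by a uniformly small amount. By Lemma \ref{lemL} and dominated convergence, the new action converges to the old one. Doing this for each excursion gives simple paths as required.
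\end{proof}

\subsection{Moderate deviation principle}

Let $a=a(\e)\to0$ with $\e/a^2\to0$. Fix $j$ and put $M^\e=(X_j^\e-z_j)/a$. We add two assumptions.
\begin{itemize}
\item[(B1)] $\nu$ is invariant under rotations.
\item[(B2)] $\nabla_xb(t,x,\delta_{z(t)})$ exists and is continuous in $(t,x)$.
\end{itemize}
Then $F_j(t,y)=A(t)y+o(|y|)$ uniformly in $t$, for a continuous matrix $A(t)$. In complex notation,
\[
A(t)y=(\ell(t)+\ii\ell_1(t))\,y+\chi(t)\,\bar y,\qquad \ell(t)=\tfrac12\operatorname{tr}A(t)=\tfrac12\dv b(t,z_j(t),\delta_{z(t)}),
\]
with $\ell_1$ real. The coefficient $\chi$ is the strain, and the other vortices contribute only to it. If the self-interaction were ignored, the rule of \cite{LSZZ} would give the rate function $\frac1{2\sigma^2}\int|\dot\phi-A\phi|^2\dif t$ for $M^\e$. The actual behaviour is different.

\begin{theorem}\label{thMDP}
Assume {\rm(A1)--(A3), (B1), (B2)}, and one of the following:
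\begin{itemize}
\item[(i)] $a(\e)\ge\e^\theta$ for some $\theta<\kappa$;
\item[(ii)] the Navier--Stokes case, with no further condition on $a(\e)$.
\end{itemize}
Then $|M^\e|$ satisfies an LDP in $D([0,T],[0,\infty))$ with speed $\e/a^2$ and rate function
\[
I^{\rm rad}(g)=\frac1{2\sigma^2}\int_0^T\big(\dot g(t)-\ell(t)g(t)\big)^2\dif t
\]
for absolutely continuous $g$ with $g(0)=0$, and $I^{\rm rad}(g)=\infty$ otherwise. The family $M^\e$ satisfies no LDP in $\D$ with speed $\e/a^2$.
\end{theorem}

\begin{proof}
Proposition \ref{p4} below proves both assertions for any process with $X(0)=h_j$ and $\mathrm dX=B^\e(t,X)\dif t+\mathrm dZ^\e$ that satisfies the following conditions.
\begin{itemize}
\item[\textbf{(MDP1)}] $B^\e$ is bounded on $[s,T]\times\R^2$ for each $s>0$, and $\dv B^\e\ge-\lambda$.
\item[\textbf{(MDP2)}] There are absolutely continuous curves $m^\e$ with $m^\e(0)=h_j$ and $\|m^\e-z_j\|=o(a)$, and bounded real Borel functions $\Omega_\e$, such that for each $r\in(0,1)$
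\[
a^{2+\alpha}\Omega_\e(t,aR)\to\frac{\gamma_j}{2\pi R^{2+\alpha}}\quad\text{uniformly for }t\in(0,T],\ R\in[r,1/r],
\]
\[
\int_0^T\sup_{ra\le|y|\le a/r}\big|B^\e(t,m^\e+y)-\dot m^\e-\ii\Omega_\e(t,|y|)y-A(t)y\big|\dif t=o(a).
\]
\end{itemize}

In case (i) take $B^\e=u^\e$, $m^\e=m_j$ and $\Omega_\e(t,R)=\frac{\gamma_j}{2\pi}(R\vee\e)^{-2-\alpha}$. Condition (MDP2) follows from \eqref{near}, used with an exponent between $\theta$ and $\kappa$, because $\sqrt\e=o(a)$ and $\e=o(a^{4+\alpha})$.

In case (ii) take
\[
B^\e(t,x)=\sum_k\gamma_kK_t^\e(x-z_k^\e(t)),\qquad m^\e=z_j^\e,\qquad \Omega_\e(t,R)=\frac{\gamma_j\big(1-e^{-R^2/(2\e t)}\big)}{2\pi(R\vee\e)^2}.
\]
For $|y|\ge\e$ the term $k=j$ of $B^\e(t,m^\e+y)$ equals $\ii\Omega_\e(t,|y|)y$. Near $z_j$ the other terms differ from $\gamma_kK(x-z_k)$ by $O(e^{-c/\e})$. So (MDP1) and (MDP2) hold.

It remains to pass from $B^\e$ to $u^\e$. Put $v=u^\e-B^\e$. The weighted norm in Theorem \ref{thGa} controls the $L^{4/3}$ norm. The Hardy--Littlewood--Sobolev inequality and scaling therefore give $\|v(t)\|_{L^4}\le C(\e t)^{3/4}$. By Lemma \ref{lemsym}, the conditional density of $X_j^\e(t)$ given the past $\mathcal F_s$ has $L^2$ norm at most $(2\pi\e(t-s))^{-1/2}$. Hence
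\[
\E\big[\e^{-1}|v(t,X_j^\e(t))|^2\,\big|\,\mathcal F_s\big]\le C(t-s)^{-1/2}.
\]
By Khasminskii's lemma, each exponential moment of $\e^{-1}\int_0^T|v(t,X_j^\e)|^2\dif t$ is bounded uniformly in $\e$. So the Girsanov density $\mathrm dQ/\mathrm dP$ that removes the drift $v$ has all its positive and negative moments bounded uniformly in $\e$. By H\"older's inequality, for every $p>1$ and every event $\mathcal E$,
\[
Q(\mathcal E)\le C_pP(\mathcal E)^{1/p},\qquad P(\mathcal E)\le C_pQ(\mathcal E)^{1/p}.
\]
Letting $p\downarrow1$, we see that the same large deviation bounds hold under $P$ and $Q$. Under $Q$ the process $X_j^\e$ has drift $B^\e$.
\end{proof}

\begin{proposition}\label{p4}
Under {\rm(MDP1)} and {\rm(MDP2)}, both assertions of Theorem \ref{thMDP} hold for $M^\e=(X-z_j)/a$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the rotating frame.} Put
\[
\Theta(t)=\int_0^{t\wedge T}\big[\Omega_\e(s,|X-m^\e|)+\ell_1\big]\dif s,\qquad U^\e=\frac{e^{-\ii\Theta}(X-m^\e)}a,\qquad \Xi^\e=\frac1a\int_0^\cdot e^{-\ii\Theta}\dif Z^\e .
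\]
By (B1), $\Xi^\e$ has the same deterministic characteristics as $Z^\e/a$. It is therefore a L\'evy process with respect to the filtration, and Lemma \ref{lemZ}(b) applies to it. We have $M^\e=e^{\ii\Theta}U^\e+o(1)$ uniformly, and
\begin{equation}\label{rot}
\mathrm dU^\e=\big[\ell U^\e+\chi e^{-2\ii\Theta}\,\overline{U^\e}+\mathcal R^\e\big]\dif t+\mathrm d\Xi^\e .
\end{equation}
By (MDP2), $\int_0^T|\mathcal R^\e|1_{\{r\le|U^\e|\le1/r\}}\dif t\to0$ for each $r$, uniformly over all outcomes.

\textbf{Step 2: averaging.} Consider a sequence of outcomes and times $s_l\to s$ along which $U^\e(s_l)\to y$ and $\Xi^\e(\cdot\vee s_l)-\Xi^\e(s_l)\to\xi$ uniformly, with $\dot\xi\in L^2$. Then $U^\e(\cdot\vee s_l)$ is bounded. Indeed, stop it when its modulus first exceeds a large number $R$. Apply Gronwall's lemma to \eqref{rot} from the last time at which $|U^\e|\le1$, or from $s_l$ if there is none. For large $l$ this gives the bound $C(1+|y|+\|\xi\|)$, with $C$ independent of $R$. The oscillation argument of Lemma \ref{lemcomp}, with one vortex fixed at the origin, now gives a subsequence that converges uniformly to a continuous path $\psi$.

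On a compact subinterval of $\{t>s:\psi(t)\ne0\}$, the function $a^{2+\alpha}\dot\Theta$ converges uniformly to $\frac{\gamma_j}{2\pi}|\psi|^{-2-\alpha}$, which is continuous and does not vanish. For an integer $k\ne0$,
\[
\Big|\int_t^{t'}a^{2+\alpha}\dot\Theta\,e^{\ii k\Theta}\dif v\Big|\le2a^{2+\alpha}\to0 .
\]
Hence $e^{\ii k\Theta}\to0$ weakly in $L^2$ on that subinterval. Taking $k=-2$ in \eqref{rot}, we find
\begin{equation}\label{avg}
\dot\psi=\ell\psi+\dot\xi\quad\text{on }\{t>s:\psi(t)\ne0\}.
\end{equation}
When $s_l=0$, the choice $k=1$ shows that $M^\e\to0$ weakly in $L^2(0,T)$ along the subsequence.

\textbf{Step 3: upper bound.} Let $s_l=0$ and $g=|\psi|$, so that $|M^\e|\to g$ uniformly. By \eqref{avg}, $|\dot g-\ell g|\le|\dot\xi|$ on $\{g>0\}$. Since $g$ is continuous, it is absolutely continuous on $[0,T]$, with $\dot g=0$ almost everywhere on $\{g=0\}$. Thus $I^{\rm rad}(g)\le\frac1{2\sigma^2}\int|\dot\xi|^2\dif t$, and Lemma \ref{crit}(a) gives the upper bound. The level sets of $I^{\rm rad}$ are bounded and weakly closed in $H^1$, hence compact.

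\textbf{Step 4: lower bound.} Let $I^{\rm rad}(g)<\infty$. Time shifts are continuous in $H^1$, so we may assume that $g=0$ on $[0,\delta]$ for some $\delta\in(0,T)$. For $s\le\delta$ and $|y|=r$, the path $\psi=(g+r)y/r$ starts from $y$ at time $s$ and never vanishes. It is the only continuous solution of \eqref{avg} with this initial value and with $\dot\xi=(\dot g-\ell(g+r))y/r$. By Step 2, the hypothesis of Lemma \ref{crit}(b) holds for the events $\mathcal E_\e=\{\|\,|M^\e|-g\|<2r\}$, with this control shifted by $s$. By (MDP1) and Lemma \ref{lemsym}, $P(\tau\le\delta)\ge\exp(-Cr^2a^2/(\e\delta))$. Therefore
\[
\liminf\frac\e{a^2}\log P(\mathcal E_\e)\ge-\frac{Cr^2}\delta-\frac1{2\sigma^2}\int_0^T\big(\dot g-\ell(g+r)\big)^2\dif t .
\]
The right side tends to $-I^{\rm rad}(g)$ as $r\to0$.

\textbf{Step 5: there is no LDP for $M^\e$.} Let $\phi\in\D$ be nonzero in $L^2$. The set $\mathcal O=\{\phi':\int\phi'\cdot\phi>\frac12\int|\phi|^2\}$ is an open neighbourhood of $\phi$ in $\D$. By the weak convergence in Step 2 and Lemma \ref{crit}(a), $\frac\e{a^2}\log P(M^\e\in\mathcal O)\to-\infty$. A rate function for $M^\e$ would thus be infinite on the closed set $\{\phi:\int|\phi|^2\ge1\}$. The resulting upper bound contradicts Step 4.
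\end{proof}

\section{Applications}

For $t\in(0,T]$ let $V_j(t,x)$ be the infimum of the action \eqref{rate} over paths on $[0,t]$ from $h_j$ to $x$. By Theorem \ref{thLDP} on $[0,t]$ and the contraction principle, $X_j^\e(t)$ satisfies an LDP with speed $\e$ and rate function $V_j(t,\cdot)$. The infimum is attained when it is finite.

It is finite whenever $d(t,x)>0$. Indeed, the spiral $z_j(s)+se^{\ii\vartheta(s)}$ with $\dot\vartheta=\gamma_j/(2\pi s^{2+\alpha})$ leaves $h_j$ with a bounded control, and it can be continued to $x$ by a Lipschitz path that avoids the vortices.

\subsection{A Varadhan formula for the density}

\begin{theorem}\label{thV}
Assume {\rm(A1)--(A3)} and fix $t\in(0,T]$. For small $\e$ the density $\rho_j^\e(t,\cdot)$ has a continuous version, and
\[
\lim_{\e\to0}\e\log\rho_j^\e(t,x)=-V_j(t,x)
\]
locally uniformly on $\R^2\setminus\{z_1(t),\dots,z_n(t)\}$.
\end{theorem}

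\begin{proof}
Write $X=X_j^\e$, $t_2=t-\e^3$ and $\widehat X=X(t_2)+J^\e(t)-J^\e(t_2)$.

\textbf{Step 1: smoothing.} The drift is bounded on $[t_2,t]$, so the equation with drift $u^\e$ has a unique law there. We may compute this law by first sampling $J^\e$. Given $X(t_2)$ and $J^\e$, the process $X-J^\e$ is $\sqrt\e\,W$ plus a bounded Markov drift. Rescale time by $\e^3$ and space by $\e^2$. By \eqref{Linfty}, the rescaled drift is at most $C\e^{1-q}\le1$. By Aronson's theorem \cite{Ar}, a Brownian motion with a Borel drift bounded by $1$ has at time $1$ a continuous density, which lies between $C^{-1}e^{-C|x-y|^2}$ and $Ce^{-|x-y|^2/C}$ when it starts from $y$. Averaging gives a continuous version of $\rho_j^\e(t,\cdot)$ with
\begin{equation}\label{aronson}
C^{-1}\e^{-4}\,\E e^{-C|x-\widehat X|^2/\e^4}\le\rho_j^\e(t,x)\le C\e^{-4}\,\E e^{-|x-\widehat X|^2/(C\e^4)} .
\end{equation}
It suffices to prove that $\e\log\rho_j^\e(t,x_\e)\to-V_j(t,x)$ whenever $x_\e\to x$ and $d(t,x)>0$.

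\textbf{Step 2: upper bound.} We have $|\widehat X-X(t)|\le\e^2+\sqrt\e\,|W(t)-W(t_2)|$. So for each $\eta>0$ and small $\e$,
\[
\rho_j^\e(t,x_\e)\le C\e^{-4}\big[P(|X(t)-x|\le\eta)+e^{-\eta^2/(C\e^4)}\big].
\]
Apply the LDP for $X(t)$, and let $\eta\to0$ using the lower semicontinuity of $V_j(t,\cdot)$.

\textbf{Step 3: lower bound.} First,
\begin{equation}\label{Vusc}
\limsup_{\delta\downarrow0}V_j(t-\delta,x)\le V_j(t,x).
\end{equation}
To see this, take an optimal path $\phi$ to $(t,x)$. It avoids the vortices on some interval $[t_0,t]$. On $[t_0,t-\delta]$ add to it the affine function that goes from $0$ to $x-\phi(t-\delta)$. The control changes by a uniformly small amount, and Lemma \ref{lemL} gives \eqref{Vusc}.

Let $r=d(t,x)/3$ and $t_1=t-\delta$. Take $\delta<\min(1,r/8,t/2)$ so small that $d\ge r$ on $[t_1,t]\times\{|y-x|\le r\}$. Let $P'$ be $P$ conditioned on $|X(t_1)-x|<\delta$. By the LDP, this event has probability at least $\exp(-(V_j(t_1,x)+o(1))/\e)$.

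The variable $S=Z^\e(t_2)-Z^\e(t_1)+J^\e(t)-J^\e(t_2)$ tends to zero in probability. Covering the disc of radius $\delta$ by discs of radius $\e^2$, we find a point $s_\e$ with $|s_\e|\le\delta$ and $P(|S-s_\e|\le\e^2)\ge\e^4/C$. Put
\[
v=\frac{x_\e-s_\e-X(t_1)}{t_2-t_1},
\]
so that $|v|\le3$ under $P'$ for small $\e$. Let $Q$ be the Girsanov transform of $P'$ that replaces the drift $u^\e$ by $v$ at the times in $[t_1,t_2]$ when $|X-x|<r$. By \eqref{far} the change of drift is bounded independently of $\e$ and $\delta$. Hence $\E_{P'}(\mathrm dQ/\mathrm dP')^2\le e^{C_r\delta/\e}$.

Under $Q$ the new driving noise has the law of $Z^\e$. Its increments on $[t_1,t_2]$ stay below $r/2$ outside an event of probability $e^{-c/\e}$. When they do, $X$ stays within $r$ of $x$ on $[t_1,t_2]$, and $\widehat X=x_\e-s_\e+S$ with $S$ computed from the new noise. So $Q(|\widehat X-x_\e|\le\e^2)\ge\e^4/C$. By the Cauchy--Schwarz inequality,
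\[
P'(|\widehat X-x_\e|\le\e^2)\ge C^{-1}\e^8e^{-C_r\delta/\e}.
\]
Now \eqref{aronson} gives $\liminf\e\log\rho_j^\e(t,x_\e)\ge-V_j(t-\delta,x)-C_r\delta$. Let $\delta\to0$ and use \eqref{Vusc}.
\end{proof}

\subsection{The inviscid limit of the Navier--Stokes equations}

We now work in the Navier--Stokes case, where $L(v)=|v|^2/2$ and $u$ is the Helmholtz--Kirchhoff field. Since $\omega^\e=\sum_j\gamma_j\rho_j^\e$, Theorem \ref{thV} has the following immediate consequence.

\begin{corollary}
Let $t\in(0,T]$ and $d(t,x)>0$. Suppose that the circulations $\gamma_j$ of all indices that minimize $V_j(t,x)$ have the same sign. Then $\omega^\e(t,x)$ has that sign for small $\e$, and
\[
\lim_{\e\to0}\e\log|\omega^\e(t,x)|=-\min_jV_j(t,x).
\]
\end{corollary}

The last theorem uses both the LDP and the whole range of the MDP. Fix $t\in(0,T]$ and define the profile
\[
G_j^\e(\zeta)=\frac{\e t}2\,\rho_j^\e\big(t,z_j(t)+\sqrt{\e t/2}\,\zeta\big).
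\]

\begin{theorem}\label{thW}
Consider \eqref{NS} with $n\ge2$, and assume {\rm(A3)}. Let
\[
\beta_j(t)=\inf_{x\ne z_j(t)}\frac{t\,V_j(t,x)}{2|x-z_j(t)|^2},\qquad \mathcal N_\e(\beta)=\int e^{\beta|\zeta|^2}|G_j^\e(\zeta)-G(\zeta)|\dif\zeta .
\]
\begin{itemize}
\item[(a)] $0<\beta_j(t)<1/4$.
\item[(b)] If $\beta<\beta_j(t)$, then $\mathcal N_\e(\beta)\to0$ as $\e\to0$.
\item[(c)] If $\beta>\beta_j(t)$, then $\liminf_{\e\to0}\e\log\mathcal N_\e(\beta)>0$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $V=V_j(t,\cdot)$, $\beta_j=\beta_j(t)$ and $X=X_j^\e$.

\textbf{Step 1: $\beta_j>0$.} Integrate the equation from the last time before $t$ at which $d(\cdot,X)\le1$. By \eqref{far},
\[
|X(t)-z_j(t)|\le C+\sqrt\e\sup_{s\le t}|W(t)-W(s)|.
\]
L\'evy's maximal inequality gives, for small $\e$,
\begin{equation}\label{tail}
P(|X(t)-z_j(t)|\ge r)\le2\exp\Big(-\frac{(r-C)_+^2}{2\e t}\Big).
\end{equation}
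With the LDP lower bound this shows that $V(x)\ge(|x-z_j(t)|-C)_+^2/(2t)$.

Next, let a path $\phi$ have control $c$, and let $y=\phi-z_k$. By \eqref{local} and $y\cdot K(y)=0$,
\begin{equation}\label{radial}
\Big|\frac{\mathrm d}{\mathrm ds}|y|\Big|\le|c|+C|y|\qquad\text{while }0<|y|\le r_0 .
\end{equation}
With $k=j$, Gronwall's lemma gives $V(x)\ge C^{-1}(|x-z_j(t)|\wedge r_0)^2$. The two lower bounds on $V$ imply $\beta_j>0$.

\textbf{Step 2: $\beta_j<1/4$.} Suppose not, so that $V(x)\ge|x-z_j(t)|^2/(2t)$ for all $x$. For $v>0$ the compact set $\{V\le v\}$ then lies in the closed disc of area $2\pi tv$ centred at $z_j(t)$. If $A$ is an open set containing $\{V\le v\}$, then \eqref{escape} with $\lambda=0$ and the LDP upper bound give $|A|\ge2\pi tv$. So $\{V\le v\}$ has full measure in the disc, and being closed it equals the disc. Therefore
\begin{equation}\label{rigid}
V(x)=\frac{|x-z_j(t)|^2}{2t}\quad\text{for all }x .
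\end{equation}

We show that this fails near another vortex. Take $k\ne j$ and an optimal path $\phi$ to $z_k(t)$. For small $r$ let $s$ be the last time before $t$ at which $|\phi-z_k|=r$, and let $s'$ be the first time after $s$ at which $\phi=z_k$. As $r\downarrow0$, the time $s$ increases to a time at which $\phi=z_k$. Hence $s'-s\to0$, and the action $S_r$ of $\phi$ on $[s,s']$ tends to zero. By \eqref{radial}, $\frac34r\le\sqrt{2S_r(s'-s)}$ for small $r$. With $\Delta=t-s$ we conclude that
\[
S_r\ge\frac{r^2}{4\Delta},\qquad\text{and in particular}\qquad\frac\Delta{r^2}\to\infty .
\]
For $\eta\in[0,r/2]$, replace $\phi$ on $[s,t]$ by the spiral $z_k+Re^{\ii\vartheta}$ that starts from $\phi(s)$, where $R$ grows linearly from $r$ to $r+\eta$ and $\dot\vartheta=\gamma_k/(2\pi R^2)$. Its control has modulus at most $r/(2\Delta)+Cr$. Its action is therefore at most $r^2/(4\Delta)+Cr^2\le S_r+Cr^2$.

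The spiral turns through the angle $\gamma_k\Delta/(2\pi r(r+\eta))$. As $\eta$ varies, this angle covers an interval of length $|\gamma_k|\Delta/(6\pi r^2)$, which exceeds $2\pi$ for small $r$. So we can choose $\eta$ such that the endpoint $x_r$ lies on the ray from $z_j(t)$ through $z_k(t)$, beyond $z_k(t)$. Then
\[
V(x_r)\le V(z_k(t))+Cr^2,\qquad |x_r-z_j(t)|\ge|z_k(t)-z_j(t)|+r .
\]
This contradicts \eqref{rigid} for small $r$, and (a) is proved.

\textbf{Step 3: proof of (b).} Let $\max(\beta,0)<\beta'<\beta_j$. We claim that there are $R_0$ and $\e_0$ such that
\begin{equation}\label{ui}
\int_{|\zeta|\ge R}G_j^\e\dif\zeta\le e^{-\beta'R^2}\qquad\text{for all }R\ge R_0,\ \e\le\e_0 .
\end{equation}
Otherwise the inequality fails along sequences $\e_l\to0$ and $R_l\to\infty$. We may assume that $r_l=R_l\sqrt{\e_lt/2}$ converges in $[0,\infty]$. The left side of \eqref{ui} is $P(|X(t)-z_j(t)|\ge r_l)$, and there are three cases.
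\begin{itemize}
\item If $r_l\to0$, apply Theorem \ref{thMDP}(ii) on $[0,t]$ with $a(\e_l)=r_l$. Here $\ell=0$ and $\sigma=1$, so the probability is at most $\exp(-(\frac14+o(1))R_l^2)$.
\item If $r_l\to r\in(0,\infty)$, the LDP for $X(t)$ bounds it by $\exp(-(\beta_j+o(1))R_l^2)$.
\item If $r_l\to\infty$, then \eqref{tail} bounds it by $\exp(-(\frac14+o(1))R_l^2)$.
\end{itemize}
Each case is a contradiction, so \eqref{ui} holds. It follows that the contribution of $\{|\zeta|\ge R\}$ to $\mathcal N_\e(\beta)$ tends to zero as $R\to\infty$, uniformly in $\e\le\e_0$. On $\{|\zeta|<R\}$ we use that $G_j^\e\to G$ in $L^1$, by Theorem \ref{thGa}.

\textbf{Step 4: proof of (c).} By monotonicity we may assume that $\beta<1/4$, so that $\int e^{\beta|\zeta|^2}G\dif\zeta<\infty$. Choose $x$ with $2\beta|x-z_j(t)|^2/t>V(x)$. We have
\[
\int e^{\beta|\zeta|^2}G_j^\e\dif\zeta=\E\exp\Big(\frac{2\beta|X(t)-z_j(t)|^2}{\e t}\Big).
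\]
The LDP lower bound on a small disc around $x$ shows that this is at least $e^{c/\e}$ for some $c>0$ and all small $\e$.
\end{proof}

\begin{remark}
No Gaussian weight works for all times. Take $n=2$ and $\gamma_2=-\gamma_1$, so that the two vortices translate at a constant nonzero speed. At a fixed point $x$ off their trajectories, $|u(t,x)|\le C/(1+t)$. A path that reaches $x$ at time $1$ and stays there shows that $V_j(t,x)$ is bounded for $t\ge1$. Hence $\beta_j(t)\le C/t$ for large $t$. In particular, the exponent of the Gaussian weight in \cite{Ng} must depend on $T$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{dA} A. de Acosta, Large deviations for vector-valued L\'evy processes, \emph{Stochastic Process. Appl.} 51 (1994), 75--115.

\bibitem{Ar} D. G. Aronson, Non-negative solutions of linear parabolic equations, \emph{Ann. Scuola Norm. Sup. Pisa} 22 (1968), 607--694.

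\bibitem{BRZ} V. Barbu, M. R\"ockner and D. Zhang, Uniqueness of distributional solutions to the 2D vorticity Navier--Stokes equation and its associated nonlinear Markov process, arXiv:2309.13910.

\bibitem{CG} C. Chen and H. Ge, Sample-path large deviation principle for a 2-D stochastic interacting vortex dynamics with singular kernel, arXiv:2205.11013.

\bibitem{DST} G. dos Reis, W. Salkeld and J. Tugaut, Freidlin--Wentzell LDP in path space for McKean--Vlasov equations and the functional iterated logarithm law, \emph{Ann. Appl. Probab.} 29 (2019), 1487--1540.

\bibitem{FZ} J. Feng and G. Zhao, Diffusions with critical divergence-free drifts: Varadhan asymptotics and path-law singularity, arXiv:2610.06341.

\bibitem{FHM} N. Fournier, M. Hauray and S. Mischler, Propagation of chaos for the 2D viscous vortex model, \emph{J. Eur. Math. Soc.} 16 (2014), 1423--1466.

\bibitem{FW} M. I. Freidlin and A. D. Wentzell, \emph{Random Perturbations of Dynamical Systems}, 3rd ed., Springer, 2012.

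\bibitem{GG} I. Gallagher and Th. Gallay, Uniqueness for the two-dimensional Navier--Stokes equation with a measure as initial vorticity, \emph{Math. Ann.} 332 (2005), 287--327.

\bibitem{GGL} I. Gallagher, Th. Gallay and P.-L. Lions, On the uniqueness of the solution of the two-dimensional Navier--Stokes equation with a Dirac mass as initial vorticity, \emph{Math. Nachr.} 278 (2005), 1665--1672.

\bibitem{Ga} Th. Gallay, Interaction of vortices in weakly viscous planar flows, \emph{Arch. Ration. Mech. Anal.} 200 (2011), 445--490. Statements are numbered as in arXiv:0908.2518.

\bibitem{HIP} S. Herrmann, P. Imkeller and D. Peithmann, Large deviations and a Kramers' type law for self-stabilizing diffusions, \emph{Ann. Appl. Probab.} 18 (2008), 1379--1423.

\bibitem{ISG} D. Iftimie, T. C. Sideris and P. Gamblin, On the evolution of compactly supported planar vorticity, \emph{Comm. Partial Differential Equations} 24 (1999), 1709--1730.

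\bibitem{JW} P.-E. Jabin and Z. Wang, Quantitative estimates of propagation of chaos for stochastic systems with $W^{-1,\infty}$ kernels, \emph{Invent. Math.} 214 (2018), 523--591.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{LSZZ} W. Liu, Y. Song, J. Zhai and T. Zhang, Large and moderate deviation principles for McKean--Vlasov SDEs with jumps, \emph{Potential Anal.} 59 (2023), 1141--1190.

\bibitem{Ma} C. Marchioro, On the inviscid limit for a fluid with a concentrated vorticity, \emph{Comm. Math. Phys.} 196 (1998), 53--65.

\bibitem{MP} C. Marchioro and M. Pulvirenti, Hydrodynamics in two dimensions and vortex theory, \emph{Comm. Math. Phys.} 84 (1982), 483--503.

\bibitem{Mo} A. A. Mogulskii, Large deviations for processes with independent increments, \emph{Ann. Probab.} 21 (1993), 202--215.

\bibitem{Ng} T. T. Nguyen, From Navier--Stokes to point vortex dynamics without asymptotic expansions, arXiv:2612.38203.

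\bibitem{SY} Y. Suo and C. Yuan, Central limit theorem and moderate deviation principle for McKean--Vlasov SDEs, \emph{Acta Appl. Math.} 175 (2021).

\bibitem{Hol} \emph{The LDP of McKean--Vlasov stochastic differential equations with H\"older continuous conditions and integrable conditions}, preprint, arXiv:2507.07368.

\end{thebibliography}

\end{document}
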